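\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\begin{document}

\title{Classical biorthogonal rational functions\\ with distinct nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Bochner theorem for nondegenerate rational functions of type $R_{II}$ with distinct nodes. Suppose that they satisfy a second order difference equation, linear in the eigenvalue, on an arbitrary meromorphic lattice. Then the lattice is elliptic or one of four degenerations, and the weight solves an explicit Pearson equation. In large degree, the numerators are those of the elliptic hypergeometric functions of Spiridonov and Zhedanov, or limits of them.
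\end{abstract}

\noindent Keywords: biorthogonal rational functions, Pearson equation, Bochner theorem, elliptic lattices, elliptic hypergeometric series

\noindent MSC-class: 33C47 (Primary), 33E05, 39A70, 41A21, 42C05

\section{Introduction}

The classical orthogonal polynomials can be recognized by the second order equation that they satisfy. For differential equations this is Bochner's theorem \cite{Bo}, recently extended to all orders by Castillo and Shapiro \cite{CS}. For difference equations the lattice is one of the unknowns, and one finds only the Askey--Wilson polynomials and their limit cases (see Leonard \cite{Le} and Vinet and Zhedanov \cite{VZ}).

Polynomials are not the end of this hierarchy. Rahman \cite{Ra} and Wilson \cite{Wi} found biorthogonal rational functions that extend the Askey--Wilson and $q$-Racah polynomials. Such functions satisfy the $R_{II}$ recurrence of Ismail and Masson \cite{IM}, which is a generalized eigenvalue problem for two tridiagonal matrices \cite{Zh}. Spiridonov and Zhedanov \cite{SZ} then discovered a larger family, given by the elliptic series of Frenkel and Turaev \cite{FT}. It also solves a generalized eigenvalue problem in the variable \cite{SZ,Sp}.

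These elliptic functions are expected to play the role that the Askey--Wilson polynomials play in Leonard's theorem. As far as we know, it has remained open whether the two eigenvalue problems characterize them. The closest results assume a first order structure. Spiridonov and Zhedanov \cite{SZ2} derived the elliptic lattices from the existence of a divided difference operator that lowers rational functions with prescribed poles. Magnus \cite{Ma} and Rains \cite{Rai} started from such a lattice and a first order equation for the Stieltjes function or the weight, and deduced difference equations for the rational functions.

Our purpose is to prove the converse for systems with distinct nodes, under the nondegeneracy conditions of Definition \ref{sys}. Neither the lattice, nor the nodes, nor the eigenvalues are prescribed. Our argument has parallels with the plan that Dominici and Marcell\'an \cite{DM} used for discrete semiclassical polynomials: pass to the Pearson equation, bound the degrees of its coefficients, and read off the hypergeometric solutions and their limits. Here the Pearson equation and the bound are not given, and most of the work goes into obtaining them.

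Section 2 contains the definitions. In Section 3 we derive the Pearson equation and determine the lattice. The classification is stated in Section 4, where we bound the degrees and solve the generic elliptic case. The remaining cases are obtained as limits in Section 5.

\section{Preliminaries and notation}

\begin{definition}\label{sys}
Let $\ell_n$ be complex polynomials of degree at most one, and let $q_n(x)=\gamma_n(x-\alpha_n)(x-\beta_n)$ with $\gamma_n\neq0$. Let $P_n$ and $Q_n$ be the solutions of
\[
p_{n+1}=\ell_np_n-q_np_{n-1},\qquad n\geq1,
\]
with $P_0=1$, $P_1=\ell_0$, $Q_0=0$, $Q_1=1$. The functions
\[
R_n=P_n/d_n,\qquad d_n(x)=(x-\alpha_1)\cdots(x-\alpha_n),
\]
form an $R_{II}$ system, and $\alpha_k,\beta_k$ are its nodes of index $k$. The system is nondegenerate if the nodes are pairwise distinct and
\begin{equation}\label{nd}
P_n(\alpha_k)P_n(\beta_k)\neq0\quad(1\leq k\leq n),\qquad \ell_n(\beta_{n+1})\neq0\quad(n\geq1).
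\end{equation}
\end{definition}

All systems below are nondegenerate. Both $R_n$ and $R_n^*=Q_n/d_n$ solve
\begin{equation}\label{rec}
(x-\alpha_{n+1})Y_{n+1}=\ell_n(x)Y_n-\gamma_n(x-\beta_n)Y_{n-1}.
\end{equation}

We regard a polynomial of degree at most $i$ in $x$ and $j$ in $y$ as a section of $\cO(i,j)$. Everything we do is then covariant under M\"obius transformations. So we may, and always do, assume that $\infty$ lies outside the countable set of special values that occur. In particular, $\deg P_n=n$. ``Fixed'' means independent of $n$, and ``almost all'' means all but finitely many.

We have
\[
P_nQ_{n+1}-P_{n+1}Q_n=h_n:=q_1\cdots q_n .
\]
By (\ref{nd}), $P_n$ is prime to $P_{n+1}$ and to $Q_n$. Hence $S_n=Q_n/P_n$ has degree $n$, and
\begin{equation}\label{deg}
\deg(R_{n+1}/R_n)=n+1.
\end{equation}
The cross ratio
\begin{equation}\label{cr}
\chi_n=\frac{(S_{n+1}-S_n)(S_{n-1}-S_{n-2})}{(S_{n+1}-S_{n-1})(S_n-S_{n-2})}=\frac{q_n}{\ell_n\ell_{n-1}}
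\end{equation}
vanishes at $\beta_n$, so it is not constant.

At a node $\zeta$ of index $k$, the values $S_n(\zeta)$ with $n\geq k$ coincide. Their common value $S(\zeta)$ defines the \emph{Stieltjes function} on the set of nodes. The remainders $\varepsilon_n(\zeta)=Q_n(\zeta)-S(\zeta)P_n(\zeta)$ satisfy
\begin{equation}\label{rem}
\varepsilon_n(\beta_k)=0\quad(n\geq k),\qquad \varepsilon_{k-1}(\beta_k)\,\varepsilon_{k-2}(\beta_k)\neq0.
\end{equation}
Indeed, at $\beta_k$ we have $\varepsilon_{k-1}=-h_{k-1}/P_k$ and $q_{k-1}\varepsilon_{k-2}=\ell_{k-1}\varepsilon_{k-1}$.

Let $\mathbb F$ be the field of meromorphic functions of $s\in\mathbb C$. We write $\sigma$ for the shift $s\mapsto s+1$, and $\mathbb K$ for the subfield fixed by $\sigma$.

\begin{definition}
A lattice is a function $x\in\mathbb F$ whose shifts $x_j=\sigma^jx$ are pairwise distinct. The system $\{R_n\}$ is classical on this lattice if
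\begin{equation}\label{eq}
A(\lambda_n)R_n(x_1)+B(\lambda_n)R_n(x_0)+C(\lambda_n)R_n(x_{-1})=0
\end{equation}
for all large $n$. Here the $\lambda_n$ are distinct complex numbers, and $A,B,C\in\mathbb F[\lambda]$ have degree at most one, with $AC\neq0$.
\end{definition}

Thus (\ref{eq}) reads $L_1R_n=\lambda_nL_2R_n$ for two three-term difference operators. A lattice is transcendental over $\mathbb K$, since otherwise all its shifts would be roots of one polynomial. For the same reason, no nonconstant rational function of $x$ is fixed by a nonzero power of $\sigma$.

\begin{example}\rm
Let $[z]$ be a Weierstrass sigma function whose period lattice contains no nonzero integer. Put $(u)_k=[u][u+1]\cdots[u+k-1]$, where several arguments or a sign $\pm$ indicate a product. Let $x(z)$ be an even elliptic function of order two, and let
\begin{equation}\label{bal}
c_0+c_1+c_2+c_3=a+b+2.
\end{equation}
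The Spiridonov--Zhedanov functions are the very-well-poised ${}_{12}V_{11}$ series
\begin{multline}\label{V}
R_n(x(z))=\sum_{k=0}^n\frac{[a+c_0+2k]}{[a+c_0]}\,
\frac{(a+c_0,\,-n,\,a+b+n+1,\,c_0\pm z)_k}{(1,\,a+c_0+n+1,\,c_0-b-n,\,a+1\pm z)_k}\\
\times\prod_{i=1}^3\frac{(a+1-c_i)_k}{(c_0+c_i)_k}.
\end{multline}
For generic parameters and up to normalization, they form a classical $R_{II}$ system with $\alpha_k=x(a+k)$ and $\beta_k=x(b+k)$ \cite{SZ,Sp}.

They are generically nondegenerate. To see this, let $c_0+c_1\to1-n$. After rescaling, $P_n$ tends to the polynomial with zeros $x(c_0+j)$, $0\leq j<n$, and these are not nodes. The quotient $P_{n+1}/P_n$ tends to a linear polynomial whose zero moves with $c_2$ when $c_2+c_3$ is fixed. This polynomial is also the limit of $\ell_n$, which interpolates the quotient at $\alpha_n$ and $\beta_n$.
\end{example}

Finally, we need heights. Given a finitely generated field over $\mathbb C$, we choose a normal projective model and call the degree of the polar divisor of a function its \emph{height}. The height of a sum, product or quotient is at most the sum of the heights. A rational function of degree $m$ in $x$ has $m$ times the height of $x$.

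\section{The Pearson equation and the lattice}

From now on $\{R_n\}$ is classical, $x=x_0$ and $y=x_1$. The six coefficients of $A,B,C$ solve a linear system over $\mathbb C(x_{-1},x_0,x_1)$, so we may take them in that field.

\subsection{The equation for the Stieltjes function}

By an \emph{array} we mean a family $Y_{m,j}\in\mathbb F$, $j\in\mathbb Z$, in which column $j$ solves (\ref{rec}) at $x_j$ and row $m$ solves all shifts of the difference equation (\ref{eq}) with eigenvalue $\lambda_m$. One array is $R=(R_m(x_j))$. We produce a second one by comparing (\ref{deg}) with coefficients of bounded degree, an idea that Hahn \cite{Ha} used for differential equations.

\begin{proposition}\label{flat}
There is an $n_0$ such that every solution $(Y_n)_{n\geq n_0}$ of (\ref{rec}) at $x$ is column $0$ of a unique array. Column $1$ of this array is
\begin{equation}\label{M}
(\mathcal MY)_n=u_nY_n+v_nY_{n+1},
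\end{equation}
where $u_n,v_n\in\mathbb C(x_0,\dots,x_4)$ have bounded height. The map $\mathcal M$ is bijective, and $B\neq0$.
\end{proposition}

\begin{proof}
Let $n$ be large and $L\in\{15,16\}$. Let $\mathcal N$ be the $\mathbb F$-space of arrays with rows $n,\dots,n+L$, and put $TY=(Y_{n,0},Y_{n+1,0})$. We show that $T:\mathcal N\to\mathbb F^2$ is bijective.

\emph{Step 1: $T$ is onto.} Let $\mathcal N_j$ be the corresponding space with columns $0,\dots,j$ only. Since $A(\lambda_m)C(\lambda_m)\neq0$, deleting the first or the last column is injective on $\mathcal N_{j+1}$ for $j\geq1$. The dimensions start from $\dim\mathcal N_1=4$ and stay positive. So $\dim\mathcal N_j=\dim\mathcal N_{j+1}$ for some $j\leq4$. Every element of $\mathcal N_j$ then extends indefinitely in both directions, and $\mathcal N\cong\mathcal N_4$.

Thus $\mathcal N$ is defined by boundedly many equations of bounded height over $\mathbb C(x_0,\dots,x_4)$, and it has a basis of bounded height. If $T\mathcal N$ were a line, $R_{n+1}/R_n$ would have bounded height, contrary to (\ref{deg}).

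\emph{Step 2: $\dim\mathcal N\neq4$ and $B\neq0$.} Otherwise every solution of (\ref{rec}) at $x_1$ is column $1$ of an array with $B(\lambda_m)Y_{m,0}=0$ for all $m$. Multiplication by $-A(\lambda_m)/C(\lambda_m)$ then maps the solutions at $x_1$ onto those at $x_{-1}$. The solutions vanishing in row $m$ are the multiples of $R^*-S_mR$, and this map preserves vanishing. By (\ref{cr}), $\chi_m(x_1)=\chi_m(x_{-1})$, which is impossible.

\emph{Step 3: $\dim\mathcal N\neq3$.} Suppose that the dimension is three, and let $\mathcal K_m\neq0$ consist of the arrays whose row $m$ vanishes. Since the $S_m$ are distinct, any two of these spaces meet in $0$. So at most one is not a line. We choose eight consecutive ones that are lines, and view them as points of a projective plane.

These points and $R$ are fixed by the semilinear map $Y_{m,j}\mapsto\sigma Y_{m,j-1}$. In particular $T\mathcal K_m\neq0$, so $T\mathcal K_m$ is the line of $R^*-S_mR$. Four consecutive points cannot be collinear, because their cross ratio would be a function $\chi_m(x)$ lying in $\mathbb K$. Hence no line contains seven of the points, and some four of them form a projective frame. In this frame, all eight points and $R$ have coordinates in $\mathbb K$.

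The conditions $T\mathcal K_m\subset\mathbb F(R^*-S_mR)$ are eight linear equations for the matrix of $T$, with coefficients of bounded degree in $\mathbb K(x)$. They determine $T$ up to a factor. If not, some solution $T'\neq0$ would kill the first point. If $T'$ had rank one, seven points would lie in its kernel. If it had rank two, it would be the projection from the first point, and again some $\chi_m(x)$ would lie in $\mathbb K$. Applying $T$ to $R$, we conclude that $R_{n+1}/R_n$ has bounded degree in $\mathbb K(x)$. This contradicts (\ref{deg}).

So $T$ is bijective. As this holds for both values of $L$, arrays on overlapping intervals fit together. Step 1 bounds the heights of $u_n$ and $v_n$. By shifting, column $1$ also determines the array, so $\mathcal M$ is bijective.
\end{proof}

We have $\mathcal MR(x)=R(y)$ and $\mathcal MR^*(x)=gR^*(y)+fR(y)$, with fixed functions $f$ and $g\neq0$. If we set
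\[
W_{m,n}=P_n(x)\bigl(gQ_m(y)+fP_m(y)\bigr)-Q_n(x)P_m(y),
\]
then Cramer's rule gives
\begin{equation}\label{uv}
u_n=-\frac{d_n(x)W_{n,n+1}}{d_n(y)h_n(x)},\qquad
v_n=\frac{d_{n+1}(x)W_{n,n}}{d_n(y)h_n(x)}.
\end{equation}

\begin{proposition}\label{semi}
All the $x_j$ are algebraic over $\mathbb C(x)$. On the curve with function field $\mathbb C(x_0,\dots,x_4)$ the following statements hold.
\begin{enumerate}
\item The number of points where exactly one of $x,y$ belongs to $\{\alpha_1,\dots,\alpha_n\}$ is at most a fixed constant $C_0$. The same is true for the $\beta_k$.
\item At almost all points where $x$ is a node, $y$ is a node of the same kind and
\begin{equation}\label{St}
S(x)=gS(y)+f.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
In the coordinates $(Y_n,Y_{n+1})$, the determinant of $\mathcal M$ is
\[
g\prod_{k=1}^{n}\frac{y-\beta_k}{x-\beta_k}\prod_{k=1}^{n+1}\frac{x-\alpha_k}{y-\alpha_k}.
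\]
It has bounded height. Since the nodes are distinct, this gives the first statement, with prime divisors in place of points. So $x$ and $y$ are both constant on infinitely many prime divisors. A dominant rational map to a surface contracts only finitely many divisors to points. Therefore $x$ and $y$ are algebraically dependent, and so are any two consecutive $x_j$.

Letting $n\to\infty$ in the first statement, we see that $x$ and $y$ are nodes of the same kind at almost all the points considered. At such a point, if $f$ and $g$ are regular,
\[
W_{n,n}=P_n(x)P_n(y)\bigl(gS(y)+f-S(x)\bigr)
\]
for large $n$. If (\ref{St}) fails there, then by (\ref{uv}) the point is a pole of $v_n$ for all large $n$. There can be only finitely many such points.
\end{proof}

The homogeneous part of (\ref{St}) is the \emph{Pearson equation} of the system,
\begin{equation}\label{P0}
\rho(x)=g\,\rho(y),
\end{equation}
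and we call $\rho$ the weight. So far we have no bound for the degree of $g$ or of the curve.

\subsection{The canonical lattices}

\begin{lemma}\label{triple}
At almost all points where $x_{-1},x_0,x_1$ are $\alpha$-nodes, the two smallest indices are consecutive integers $k,k+1$, and the coefficient in (\ref{eq}) of the term of index $k$ vanishes at $\lambda_k$. For $\beta$-nodes, the two largest indices are consecutive integers $k-1,k$, and the coefficient of the term of index $k$ vanishes at $\lambda_{k-1}$.
\end{lemma}

\begin{proof}
We may assume that the indices are large and distinct, and that $A,B,C$ specialize to nonzero polynomials in $\lambda$. Each of these has at most one zero.

For $\alpha$-nodes, let $k$ be the smallest index. By (\ref{nd}), $R_n$ has a pole at $\alpha_j$ exactly when $n\geq j$. Taking $n=k$ in (\ref{eq}) shows that the coefficient vanishes at $\lambda_k$. It cannot also vanish at $\lambda_{k+1}$, so the index $k+1$ occurs.

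For $\beta$-nodes, let $k$ be the largest index and let $\zeta$ be the value of $x_0$. Consider the array whose column $0$ is $R^*-S(\zeta)R$. By (\ref{St}), its columns $j=-1,0,1$ specialize to nonzero multiples of $\varepsilon_n(x_j)/d_n(x_j)$. Now argue as before with $n=k-1$ and $n=k-2$, using (\ref{rem}).
\end{proof}

\begin{lemma}\label{comb}
Consider a sequence of distinct integers in which the two smallest of any three consecutive terms differ by $1$. Suppose that two adjacent interior terms have values $k$ and $l\geq k+2$. Then on one side of this pair there are fewer than $2(l-k)$ terms, and all of them exceed $k$.
\end{lemma}

\begin{proof}
A neighbor of an adjacent pair with values $i$ and $m\geq i+2$ must equal $i-1$ or $i+1$. Reading in a suitable direction, we therefore see either $k-1,k,l,k+1$ or $k-1,l,k,k+1$. From there on, two rules apply for as long as the sequence continues.

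Suppose that we have just read $i-1,i$, and that $i-2$ occurred earlier. The next term exceeds $i$, since otherwise it would be $i-2$. So the sequence continues with $i+1$, or with $m,i+1$ for some $m\geq i+2$.

Suppose that we have just read $i,m,i+1$ with $m\geq i+2$. A next term smaller than $i+2$ would be $i$. A larger one must be the last term, since it would be followed by $i$. Otherwise the next term is $i+2$, and the first rule applies again.

Thus $k+1,k+2,\dots$ appear in order, at most two steps apart, and all other terms on this side also exceed $k$. The sequence must stop before $l$ is repeated.
\end{proof}

\begin{proposition}\label{lat}
There is a symmetric polynomial $\Gamma(x,y)$, of degree two in each variable, such that $x_1$ and $x_{-1}$ are the roots of $\Gamma(x_0,\cdot)$. For large $k$, the points
\[
\ba_k=(\alpha_k,\alpha_{k+1}),\qquad \bb_k=(\beta_k,\beta_{k+1})
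\]
lie on the curve $\Gamma=0$, and the map $(x_0,x_1)\mapsto(x_1,x_2)$ sends them to $\ba_{k+1}$ and $\bb_{k+1}$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the union of the irreducible curve traced by $(x_0,x_1)$ and its mirror image in the diagonal, and let $(e,e)$ be its bidegree. Join two indices $k\neq l$ when $(\alpha_k,\alpha_l)\in\Gamma$. By Proposition \ref{semi}, almost all vertices of this graph have $e$ neighbors, and at most $C_0$ edges pass over any half-integer. So the interval $[1,N]$ contains $eN/2+O(1)$ edges, of total length at most $C_0N$.

Fix $J\geq2$ and lift the edges to the curve of $\mathbb C(x_{-2J},\dots,x_{2J+1})$. Lemmas \ref{triple} and \ref{comb} show that only finitely many edges have length between $2$ and $J$. Hence
\[
eN/2\leq N+C_0N/J+O_J(1).
\]
Letting $N\to\infty$ and then $J\to\infty$, we get $e\leq2$. Since $x_1\neq x_{-1}$, we have $e=2$.

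The shift is therefore induced by the automorphism of $\Gamma$ that sends $(x,y)$ to $(y,x')$, where $x'$ is the other root of $\Gamma(y,\cdot)$. We write it as $p\mapsto p+1$. The mirror image $p\mapsto\bar p$ reverses it.

The points where $x$ is an $\alpha$-node form an infinite set, which is invariant up to finitely many points. So this set contains half of an infinite orbit, and by reflection we may take a forward half. Let $k_0,k_1,\dots$ be the indices along it. An equality $x(p+i)=x(p+j)$ with $i\neq j$ means that $p+i+j=\bar p+1$, which holds for at most one value of $i+j$. After dropping finitely many terms, the $k_j$ are therefore distinct and obey Lemma \ref{triple}. By Lemma \ref{comb}, adjacent terms larger than $k_0$ differ by $1$. So $k_{j+1}=k_j+1$ for large $j$.

For the $\beta$-nodes we obtain a sequence $k_j$ in the same way. By Lemma \ref{triple}, $M_j=\max(k_j,k_{j+1})$ increases by at most $1$ at each step. Since the $k_j$ are distinct positive integers, it must increase at almost every step. At those steps $k_{j+1}=M_j$, and the conclusion follows.
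\end{proof}

Let $X$ be the smooth curve with function field $\mathbb C(x,y)$. It has an automorphism of infinite order, so its genus is at most one. Either $\Gamma$ is irreducible with normalization $X$, or it consists of the graphs of a M\"obius map and its inverse. In the first case, the involution that fixes $x$ reverses the shift. Up to a M\"obius map, and in a parameter $z$ for which the shift is $z\mapsto z+1$, there are five canonical lattices:
\begin{enumerate}
\item the elliptic lattice $x=\wp(z)$, where $\Gamma$ is smooth;
\item the $q$-quadratic lattice $x=q^z+q^{-z}$;
\item the quadratic lattice $x=z^2$;
\item the $q$-linear lattice $x=q^z$;
\item the uniform lattice $x=z$.
\end{enumerate}
Here $q$ is not a root of unity. The singular points of $\Gamma$ come from the fixed points of the shift, and all other orbits are infinite.

\section{Classical rational functions}

We extend the two orbits $\ba_k,\bb_k$ to all $k\geq0$. Let $\hat q_k$ be a quadratic polynomial with zeros $x(\ba_k)$ and $x(\bb_k)$, equal to $q_k$ for large $k$.

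In the coordinates $x+y$ and $xy$, the equation $\Gamma=0$ defines an irreducible conic. The line through the images of $\ba_k$ and $\bb_k$ (the tangent, if they coincide) gives a symmetric polynomial $\pi_k(x,y)$ of bidegree $(1,1)$. On $\Gamma$ we have
\begin{equation}\label{divs}
\begin{aligned}
\operatorname{div}\pi_k&=\ba_k+\bar\ba_k+\bb_k+\bar\bb_k,\\
\operatorname{div}\hat q_k(x)&=\ba_k+\bar\ba_{k-1}+\bb_k+\bar\bb_{k-1}.
\end{aligned}
\end{equation}
So we can normalize the $\pi_k$ in such a way that, on $\Gamma$,
\begin{equation}\label{pp}
\pi_k\pi_{k-1}=\hat q_k(x)\hat q_k(y).
\end{equation}

\begin{theorem}\label{main}
Let $\{R_n\}$ be a nondegenerate $R_{II}$ system that is classical on some lattice. Then the lattice and the nodes are as in Proposition \ref{lat}. Moreover, there is a polynomial $\phi(x,y)$, of degree at most two in $x$ and one in $y$, vanishing at $\ba_0$ and $\bb_0$, with the following properties.
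\begin{enumerate}
\item After division by a rational function of $x$, the weight satisfies
\begin{equation}\label{Pearson}
\frac{\rho(y)}{\rho(x)}=\frac{\phi(x,y)}{\phi(y,x)}.
\end{equation}
\item For all large $n$, the polynomial $P=P_n$ solves
\begin{equation}\label{hyp}
\frac{\phi_n(x,x_1)P(x_1)-N_n(x)P(x)}{x_1-x}
=\frac{\phi_n(x,x_{-1})P(x_{-1})-N_n(x)P(x)}{x_{-1}-x}.
\end{equation}
Here $\phi_n=\phi\prod_{k=1}^n\hat q_k(x)/\pi_{k-1}$ is a polynomial function on $\Gamma$, and $N_n$ is the remainder of $\phi_n(x,x)$ modulo the quartic $\Gamma(x,x)$.
\item For all large $n$, $P_n$ is a constant multiple of the numerator of a Spiridonov--Zhedanov function (\ref{V}), or a limit of such polynomials.
\end{enumerate}
\end{theorem}

We prove the first two parts in Subsections 4.1 and 4.2, and the third in Subsection 4.3 and Section 5.

For a rational function $F$ on $\Gamma$, we write $F^\pm=F(x,x_{\pm1})$ and $\bar F(x,y)=F(y,x)$. If $\Gamma$ is reducible, $F^+$ and $F^-$ can be prescribed independently. If it is irreducible, they must be conjugate over $\mathbb C(x)$.

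Formula (\ref{M}) has an analogue for column $-1$. In the irreducible case the two formulas are conjugate, because by (\ref{deg}) a relation $R_n(y)=u_nR_n(x)+v_nR_{n+1}(x)$ of bounded height is unique for large $n$. So in both cases $u_n,v_n,f,g$ and $W_{m,n}$ are rational functions on $\Gamma$. Passing from $x$ to $y$ and back is the identity, whence
\begin{equation}\label{bar}
\bar g=1/g,\qquad \bar f=-f/g,\qquad \overline{W}_{m,n}=-W_{n,m}/g.
\end{equation}
Since column $0$ of an array is arbitrary, we also have
\begin{equation}\label{ABC}
A(\lambda_n)v_n^++C(\lambda_n)v_n^-=0,\qquad
A(\lambda_n)u_n^++B(\lambda_n)+C(\lambda_n)u_n^-=0.
\end{equation}

\subsection{The Casorati determinant}

Fix a large $k_0$ and put $\Pi_n=\pi_{k_0}\cdots\pi_{n-1}$. By (\ref{St}), both $W_{n,n}$ and $W_{n,n+1}$ vanish at the zeros of $\Pi_n$, which are simple. For a general Pearson equation, $W_{n,n}$ has further zeros that move with $n$. We show that here it does not.

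\begin{lemma}\label{cas}
For large $n$ we have $W_{n,n}=\theta_n\Theta\,\Pi_n$, with $\theta_n\in\mathbb C\setminus\{0\}$ and a fixed function $\Theta$ on $\Gamma$. The divisor of $A(\lambda_n)$ on $X$ is a fixed divisor plus those of the points $\bb_n,\bar\ba_n$ that lie on $X$.
\end{lemma}

\begin{proof}
By (\ref{bar}) it suffices to work on $X$. The value of $W_{n,n}$ at $\bb_n$ is $g(\bb_n)P_n(\beta_n)\varepsilon_n(\beta_{n+1})\neq0$, so $\Theta_n=W_{n,n}/\Pi_n$ is not zero. Its poles are bounded by a fixed divisor. Hence it has at most $J$ zeros, with $J$ fixed.

Let $\Lambda_A,\Lambda_C$ be the roots of $A,C$ as polynomials in $\lambda$. If a root is identically $\infty$, we read the corresponding factor below as $1$. Put $w_n=W_{n,n}/(d_n(x)d_n(y))$. From (\ref{uv}), (\ref{bar}) and (\ref{ABC}),
\begin{equation}\label{w}
\frac{w_n}{\sigma^{-1}w_n}=g_0\,\frac{\lambda_n-\Lambda_C}{\lambda_n-\Lambda_A}
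\end{equation}
with a fixed function $g_0$.

We claim that $\Lambda_C\neq\sigma^j\Lambda_A$ for every integer $j$. Otherwise the last fraction equals $t_n/\sigma^{-1}t_n$, where $t_n$ is a product of $|j|$ factors $(\lambda_n-\sigma^i\Lambda_A)^{\pm1}$. All the functions $w_n/t_n$ then solve the same first order equation, so they are proportional. This is impossible, because $w_n$ vanishes at $\bb_k$ and $\bar\bb_k$ for $k_0\leq k<n$ and so has unbounded degree.

By Lemma \ref{triple}, $\Lambda_A=\lambda_n$ at $\bb_n,\bar\ba_n$, and $\Lambda_C=\lambda_n$ at $\ba_{n+1},\bar\bb_{n-1}$, whenever these points lie on $X$. Let $Z_A$ and $Z_C$ be the divisors of the remaining zeros of $\lambda_n-\Lambda_A$ and $\lambda_n-\Lambda_C$. Up to a fixed divisor, the divisor of $w_n/\Theta_n$ is the part on $X$ of
\[
\sum_{k_0\leq k<n}(\bb_k+\bar\bb_k)-\sum_{k_0\leq k\leq n}(\ba_k+\bar\ba_k).
\]
The ends of these strings account for the four points just listed. So (\ref{w}) gives
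\begin{equation}\label{ords}
\ord_p\Theta_n-\ord_{p-1}\Theta_n=Z_C(p)-Z_A(p)+Z_0(p),
\end{equation}
where $Z_0$ is a fixed divisor.

Since the $\lambda_n$ are distinct, $Z_A$ and $Z_C$ avoid any given finite set when $n$ is large. By the claim, a point $p$ of $Z_A$ is then more than $J+1$ steps away from $Z_C$, from $Z_0$ and from the poles of $\Theta_n$, and its orbit is infinite. By (\ref{ords}), $\Theta_n$ vanishes at $p-1,\dots,p-J-1$, which is too many zeros. Hence $Z_A=0$. In the same way $Z_C=0$. This proves the statement about $A$.

It also shows that the divisor of $\Theta_n/\Theta_m$ is invariant under the shift, so it is supported on the fixed points. If there is at most one of these, $\Theta_n/\Theta_m$ is constant. If there are two, let $p$ be one of them, with multiplier $q$. Evaluating (\ref{w}) at $p$, we see that $q^{\ord_pw_n}$ is a M\"obius or constant function of $\lambda_n$. It takes finitely many values, so it is constant. As $q$ is not a root of unity, $\ord_p\Theta_n$ is constant for large $n$, and again $\Theta_n/\Theta_m$ is constant.
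\end{proof}

\subsection{The degree of the Pearson equation}

Put
\[
e_n=\frac{W_{n,n+1}}{\Theta\,\Pi_n},\qquad
G_n=\frac{h_n(x)}{\Theta\,\Pi_n},\qquad
H_n=G_n\frac{d_n(y)}{d_n(x)}.
\]
Then $e_n$ is a rational section of $\cO(1,0)$ whose poles are bounded by a fixed divisor. From (\ref{bar}) we get $\bar\Theta=-\Theta/g$ and $\bar e_n=W_{n+1,n}/(\Theta\Pi_n)$. The recurrence in the second index of $W_{m,n}$ therefore gives
\begin{equation}\label{LF}
\pi_{n-1}e_n+q_n(x)\bar e_{n-1}=\theta_n\pi_{n-1}\ell_n(x).
\end{equation}

\begin{lemma}\label{reg}
For large $n$, $\psi_n=(x-y)e_n$ is the restriction to $\Gamma$ of a polynomial of bidegree at most $(2,1)$.
\end{lemma}

\begin{proof}
Let $\Gamma_2(x)$ be the coefficient of $y^2$ in $\Gamma$, and set
\[
F_n=\frac{e_n^+-e_n^-}{\Gamma_2(x)(x_1-x_{-1})}\in\mathbb C(x).
\]

\emph{Step 1: a recurrence for $F_n$.} We combine (\ref{LF}) for $n+1$ with the mirror image of (\ref{LF}) for $n$, and use (\ref{pp}). This yields
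\[
q_n(x)e_{n+1}-q_{n+1}(x)e_{n-1}
=\theta_{n+1}q_n(x)\ell_{n+1}(x)-\theta_nq_n(x)q_{n+1}(x)\frac{\ell_n(y)}{\pi_n}.
\]
By (\ref{divs}), the resultant $\Gamma_2\pi_n^+\pi_n^-$ is a constant multiple of $q_nq_{n+1}$. Also, $\ell_n(x_1)\pi_n^--\ell_n(x_{-1})\pi_n^+$ is $x_1-x_{-1}$ times a linear polynomial in $x$. Subtracting the values at $y=x_{\pm1}$, we find that
\begin{equation}\label{star}
q_nF_{n+1}-q_{n+1}F_{n-1}\ \text{ is a polynomial of degree at most one.}
\end{equation}

\emph{Step 2: the poles of $F_n$.} By (\ref{uv}) and (\ref{ABC}), the triple $(H_n^+,\,e_n^+-e_n^-,\,-H_n^-)$ is proportional to $(A,B,C)$ at $\lambda_n$. By (\ref{divs}), the divisor of $H_n$ is $\bb_n+\bar\ba_n$ plus a fixed divisor. Lemma \ref{cas} shows that the factor of proportionality is a fixed function times a constant $\kappa_n\neq0$. Hence $H_n/\kappa_n$ and $F_n/\kappa_n$ are linear in $\lambda_n$. We write $F_n=\kappa_n(F'+\lambda_nF'')$.

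Let $\mathcal R=\mathbb C[x]/(\Gamma(x,x))$ be the ring of the intersection of $\Gamma$ with the diagonal. Fix a large $n_1$. Then $H_n/H_{n_1}$ restricts to a unit $\eta_n=\kappa_n(\eta'+\lambda_n\eta'')$ of $\mathcal R$. By the definition of $H_n$ and (\ref{pp}), we have in $\mathcal R$
\begin{equation}\label{eta}
\pi_{n-1}\eta_n=q_n\eta_{n-1},\qquad q_n\eta_{n+1}=q_{n+1}\eta_{n-1}.
\end{equation}
Consider the vectors of quadratic polynomials
\[
z_n=\kappa_{n+1}q_n\,(1,\lambda_{n+1})-\kappa_{n-1}q_{n+1}\,(1,\lambda_{n-1}).
\]
By (\ref{eta}), $z_n\cdot(\eta',\eta'')=0$ in $\mathcal R$. So $\det(z_n,z_{n+1})$ annihilates the unit $\eta_n$, and it is divisible by $\Gamma(x,x)$. This determinant has degree at most four. It does not vanish at $\alpha_{n+1}$, because $\lambda_n\neq\lambda_{n+1}$. Thus it is a nonzero constant multiple of $\Gamma(x,x)$.

By (\ref{star}), $z_n\cdot(F',F'')$ is a linear polynomial. Cramer's rule now shows that
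\[
N_n:=\Gamma(x,x)F_n=\kappa_n(N'+\lambda_nN'')
\]
is a polynomial of degree at most three. Moreover, $z_n\cdot(N',N'')=0$ in $\mathcal R$. Both $z_n$ and $(\eta',\eta'')$ are unimodular over $\mathcal R$, so $(N',N'')$ is a multiple of $(\eta',\eta'')$. Therefore
\begin{equation}\label{cong}
\pi_{n-1}N_n=q_nN_{n-1}\quad\text{in }\mathcal R.
\end{equation}

\emph{Step 3: the poles of $e_n$.} The function $m_n=e_n+N_n(x)/(y-x)$ satisfies $m_n^+=m_n^-$, so it is a rational function of $x$. Its finite poles are bounded by a fixed divisor. By (\ref{LF}) and (\ref{cong}), $\pi_{n-1}m_n(x)+q_n(x)m_{n-1}(y)$ is a polynomial function on $\Gamma$. Its divided difference in $y$ is
\[
(\partial_y\pi_{n-1})\,m_n(x)+q_n(x)\,\frac{m_{n-1}(x_1)-m_{n-1}(x_{-1})}{x_1-x_{-1}},
\]
and this is regular wherever $\Gamma_2(x)\neq0$.

Let $n$ be large, and suppose that $m_{n-1}$ has a finite pole $x(p)$. If the orbit of $p$ is infinite, take the largest $j$ such that $x(p+j)$ is a pole. Then the divided difference of $m_{n-1}$ has a pole at $x(p+j+1)$, and so does $m_n$. If $p$ is a fixed point, then $x_{\pm1}-x(p)\sim q^{\pm1}(x-x(p))$ near $p$, where $q$ is either $1$ or not a root of unity. A pole of order $j$ of $m_{n-1}$ then gives a pole of order $j+1$ of its divided difference, hence a pole of order at least $j+1$ of $m_n$.

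In both cases, iteration contradicts the fixed bound on the poles. So $m_n$ is a polynomial, and $\psi_n=N_n(x)-(y-x)m_n(x)$ is a regular section of $\cO(2,1)$ on $\Gamma$. Every such section comes from a polynomial, since $H^1(\cO(0,-1))=0$ on the product of two projective lines.
\end{proof}

We can now prove parts 1 and 2 of Theorem \ref{main}. Put $\phi_n=(y-x)G_n$. The identity
\[
h_n(x)P_m(y)=W_{m,n}P_{n+1}(x)-W_{m,n+1}P_n(x),
\]
for $m=n$ and $m=n+1$, gives the structure relations
\begin{equation}\label{struct}
\begin{aligned}
\phi_nP_n(y)&=\psi_nP_n(x)+\theta_n(y-x)P_{n+1}(x),\\
\phi_nP_{n+1}(y)&=\bar\psi_nP_{n+1}(x)-\theta_{n+1}(y-x)\pi_nP_n(x).
\end{aligned}
\end{equation}
Since $P_n$ and $P_{n+1}$ are coprime, $\phi_n$ is a regular section of $\cO(n+2,1-n)$, and $\phi_n=\psi_n=N_n$ in $\mathcal R$. The first relation shows that $(\phi_nP_n(y)-N_n(x)P_n(x))/(y-x)$ depends only on $x$. This is (\ref{hyp}).

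Next, $\phi_n/\phi_{n-1}=q_n(x)/\pi_{n-1}$, so
\[
\phi=\phi_n\prod_{k=1}^n\frac{\pi_{k-1}}{\hat q_k(x)}
\]
is a fixed rational section of $\cO(2,1)$. The product is a unit at the singular points of $\Gamma$, and its divisor is $\ba_0+\bb_0-\ba_n-\bb_n$. As $n$ is arbitrarily large, $\phi$ is regular and vanishes at $\ba_0$ and $\bb_0$. Finally, $\bar\Theta=-\Theta/g$ gives
\[
g=\frac{\phi(y,x)\,r(x)}{\phi(x,y)\,r(y)},\qquad r=\prod_{k\geq1}\frac{q_k}{\hat q_k},
\]
where the product is finite. Replacing $\rho$ by $\rho/r$ turns (\ref{P0}) into (\ref{Pearson}).

\subsection{The elliptic hypergeometric solution}

Equation (\ref{hyp}) makes sense for any section $\phi_n$ of $\cO(n+2,1-n)$ on $\Gamma$. Choose $\psi$ of bidegree $(2,1)$ with $\psi(x,x)=N_n(x)$. For $\deg P\leq n$, the quotient
\begin{equation}\label{E}
\frac{\phi_nP(y)-\psi P(x)}{y-x}
\end{equation}
is a regular section of $\cO(n+1,0)$. These sections form a space of dimension $2n+2$, and (\ref{hyp}) says that (\ref{E}) lies in the $(n+2)$-dimensional subspace of polynomials in $x$. So (\ref{hyp}) consists of $n$ linear conditions on $P$.

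Let $\Gamma$ be smooth, with $y=x(z+1)$, and let $\ba_0,\bb_0$ correspond to $z=a,b$. We identify polynomials of degree at most $n$ with even theta functions $p(z)$ of order $2n$. The six zeros of $\phi_n$ are $a+n$, $b+n$ and four points $-c_i$. By Abel's theorem, the $c_i$ can be chosen to satisfy (\ref{bal}). Equation (\ref{hyp}) becomes $\mathcal Tp=0$, where
\begin{gather*}
\mathcal Tp(z)=\frac{\mathcal A(z)p(z+1)-\mathcal A(-z)p(z-1)-\mathcal B(z)p(z)}{[2z]},\\
\mathcal A(z)=\frac{[z-a-n][z-b-n]}{[2z+1]}\prod_{i=0}^3[z+c_i].
\end{gather*}
Here $\mathcal B$ has poles only where $[2z\pm1]=0$, and $\mathcal Tp$ is an even theta function of order $2n-2$.

Assume that the parameters are generic. As in Rosengren's treatment of $6j$-symbols \cite{Ro}, we use the bases
\[
p_k=(c_0\pm z)_k\,(a+k+1\pm z)_{n-k},\qquad
p_k'=(c_0\pm z)_k\,(a+k+2\pm z)_{n-k-1}.
\]
Since $\mathcal A(-c_0)=\mathcal A(a+n)=0$, the function $\mathcal Tp_k$ vanishes at $c_0,\dots,c_0+k-2$ and at $a+k+2,\dots,a+n$. Hence
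\[
\mathcal Tp_k=L_kp'_{k-1}+U_kp_k',\qquad L_0=U_n=0.
\]
In $\mathcal Tp_{k+1}(c_0+k)$ and in $\mathcal Tp_k(a+k+1)$ only one term survives. We obtain
\begin{align*}
\frac{L_{k+1}}{[a-c_0+1]}&=\frac{[k+1][a+c_0+n+1+k][c_0-b-n+k]}{[a+c_0+2k+2]}\prod_{i=1}^3[c_0+c_i+k],\\
\frac{-U_k}{[a-c_0+1]}&=\frac{[a+c_0+k][k-n][a+b+n+1+k]}{[a+c_0+2k]}\prod_{i=1}^3[a+1-c_i+k].
\end{align*}
The kernel of $\mathcal T$ is therefore spanned by $\sum_kr_kp_k$, where $r_0=1$ and $r_{k+1}/r_k=-U_k/L_{k+1}$. Dividing by $p_0$ gives exactly the series (\ref{V}). This proves part 3 of Theorem \ref{main} for generic elliptic data.

\section{Limit relations between the families}

It remains to treat special parameters and the four degenerate lattices. Fix a large $n$, and let $\mathcal U$ be a small neighborhood of our pair $(\Gamma,\phi_n)$ in the space of all such pairs, each member being taken up to a scalar. The bundle $\cO(n+2,1-n)$ has degree six on $\Gamma$, and degree three on each component if $\Gamma$ is reducible. Its sections therefore form a vector bundle of rank six as $\Gamma$ varies. So $\mathcal U$ is a complex manifold, and the $n$ conditions (\ref{hyp}) depend holomorphically on its points.

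Generic elliptic data are dense in $\mathcal U$. Indeed, a general symmetric biquadratic is smooth, and for each $j$ the condition that the shift have order dividing $j$ is analytic and fails at our $\Gamma$. If (\ref{hyp}) determines $P_n$ up to a factor, part 3 of the theorem follows by continuity.

\subsection{Singular limits}

Suppose that (\ref{hyp}) has two independent solutions $P,\tilde P$. It cannot have three, since it is of second order and $x$ is transcendental over $\mathbb K$. The expression
\[
\phi_n\,\frac{P(x)\tilde P(y)-\tilde P(x)P(y)}{y-x}
\]
is then a nonzero rational function $r_1(x)$. The fraction is symmetric, so
\begin{equation}\label{ratw}
\phi_n/\bar\phi_n=r_1(x)/r_1(y).
\end{equation}
Hence $\phi_n$ has as many zeros on each infinite orbit as on its mirror image.

Only finitely many orbits are finite or equal to their mirror image. So, up to countably many choices, the six zeros are determined by at most three of them. The zeros determine $\phi_n$ up to a constant on each component. If there are two components, (\ref{ratw}) leaves countably many values for the ratio of these constants. For our $\Gamma$, the sections with two solutions thus form a set of dimension at most three in a projective space of dimension five.

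After shrinking $\mathcal U$, the solution spaces have dimension at most two everywhere, and they have dimension two on an analytic subset $\mathcal U_2$ of codimension at least two. Let $\mathcal Z\subset\mathcal U\times\mathbb{CP}^n$ be the set of solutions of (\ref{hyp}). It is cut out by $n$ equations, so each of its components has dimension at least $\dim\mathcal U$. The part of $\mathcal Z$ above $\mathcal U_2$ has smaller dimension, so it is nowhere dense. Above the complement of $\mathcal U_2$, the set $\mathcal Z$ is the graph of a continuous map. Hence every point of $\mathcal Z$ is a limit of solutions with generic elliptic data. This completes the proof of Theorem \ref{main}.

In this case the limit depends on the direction of approach. The same phenomenon produces the free Dirac masses in the singular limits of \cite{DM}.

\subsection{The uniform lattice}

For $\Gamma=(y-x)^2-1$ and $\phi=x^2y+\cdots$, equation (\ref{Pearson}) becomes
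\[
\frac{\rho(x+1)}{\rho(x)}=\frac{(x+\mu_1)(x+\mu_2)(x+\mu_3)}{(x+\nu_1)(x+\nu_2)(x+\nu_3)},\qquad
\sum_i\nu_i=1+\sum_i\mu_i .
\]
With $\mu_3=-N$ and $\nu_3=1$, this is the generalized Hahn weight of type II from \cite{DM}, subject to one linear relation. For polynomials that weight is of class one. It appears here among the classical weights because the nodes run along two orbits through zeros of $\phi$.

\section{Concluding remarks}

For nondegenerate $R_{II}$ systems with distinct nodes, a second order generalized eigenvalue equation forces a biquadratic lattice and the Pearson equation (\ref{Pearson}). In large degree, nothing occurs beyond the Spiridonov--Zhedanov functions and their limits. The restriction to large degrees matches our hypothesis, since (\ref{eq}) was only assumed for large $n$.

Some situations are not covered. Repeated nodes are excluded, and with them polynomials and functions of type $R_I$. So are systems that violate (\ref{nd}). We have also not treated finite systems, or lattices that are given only for integer $s$, where alternating lattices of Bannai--Ito type should appear. A finite version of Theorem \ref{main}, closer to Leonard's original statement, would need a substitute for the height argument of Section 3. It would also be interesting to classify the systems that satisfy equations of higher order, where Pearson equations of larger degree can be expected.

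\end{document}
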